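\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{main}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Fred}{\mathrm{Fred}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\vK}{{}^{\tau}\vec K_{S^1}}
\newcommand{\Rpos}{\hat R^\tau_{\mathrm{pos}}(LG\rtimes S^1)}

\begin{document}
\title{Weight Spaces and Equivariant Elliptic Cohomology\\ at the Tate Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
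\maketitle

\begin{abstract}
Luecke built an integral model of equivariant elliptic cohomology at the Tate curve from a completion of twisted $S^1$-equivariant $K$-theory. Its value on a point is the group of positive energy representations of the loop group. This paper gives a short proof of that theorem. Taking weight spaces splits the cellular cochain complex of $G/G$ into the cochain complexes of convex cones, one for each affine Weyl orbit of weights. The completion only asks that cochains vanish on certain balls about the vertices, so the theorem follows from convexity. The argument is the same for all compact Lie groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Elliptic cohomology at the Tate curve is the $S^1$-equivariant $K$-theory of the free loop space, completed in positive powers of the basic character $q$. This description is due to Kitchloo and Morava [KM]. For a $G$-space $M$ one wants to replace the loop space by the loop groupoid $\cL(M/G)$, and to find positive energy representations of $LG$ when $M$ is a point. Completion by base change leads instead to the groups of Freed, Hopkins and Teleman ([FHT1], [FHT2], [FHT3]), which are shifted in degree and in level. Grojnowski [G], Kitchloo [K2], and Berwick-Evans and Tripathy [BET] avoid the shifts over $\mathbb C$ by working with holomorphic functions. Luecke [Lu] avoids them over $\Z$. His theory $\vec K_{S^1}$ admits infinite-dimensional cocycles, provided that they have positive energy for every lift of the rotation circle.

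The purpose of this paper is to give a simpler proof of his main result ([Lu], Corollary 3.2.7 and Proposition 4.1.1).

\begin{main}
Let $G$ be a compact Lie group with identity component $G(1)$, and let $\tau$ be a positive twist.
\begin{enumerate}
\item The natural map $\Rpos\to\vK^0(G(1)/G)$ is an isomorphism of $\Z((q))$-modules, and $\vK^1(G(1)/G)=0$.
\item If $G$ is connected and $\tau$ is transgressed from $H^4BG$, then $M\mapsto\vK^*(\cL(M/G))$ is a $G$-equivariant elliptic cohomology theory at the Tate curve.
\end{enumerate}
\end{main}

The proof in [Lu] first treats the normalizer of a maximal torus, using a partial compactification of a covering space of the torus. It then patches Segal inductions into a transfer to $G/G$, determines the kernel of the transfer, and compares ranks. None of these steps is needed here, nor is any character formula or Thom isomorphism. The calculation has three steps.
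\begin{enumerate}
\item A virtual representation of the loop group, or of the stabilizer of a connection, is freely specified by its weight spaces, one from each Weyl orbit (Lemma \ref{coordinates}).
\item Weight spaces commute with restriction. So in these coordinates the cellular complex of $G/G$ splits into the complexes of convex cones (Lemma \ref{split}).
\item A cone and its intersection with a ball about the vertex are both contractible. So a cocycle satisfying the growth condition has a primitive satisfying it (Theorem \ref{calc}).
\end{enumerate}

Several ingredients are borrowed. The theory and the map in the theorem are Luecke's. The spectral sequence of the alcove was used for uncompleted twisted $K$-theory by Kitchloo and Morava [KM], Meinrenken [M] and Douglas [D], and for Kac-Moody groups by Kitchloo [K1]. These are the closest precedents for the method. Working one affine Weyl orbit of weights at a time goes back to [FHT1] and [FHT3]. The Clifford theory in Lemma \ref{coordinates} is standard: see [DK], Section 4.13, for compact groups, and [TL] and [FHT3], Section 10, for loop groups. What is added here is the splitting of the completed complex by unshifted weight spaces, and the estimate on primitives. The further results of [Lu], on negative twists and on comparisons over $\mathbb C$, are not treated.

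\medskip
\noindent\textit{Conventions.} Spaces are compactly generated and $S^1=\R/\Z$. Subscripts on groups denote stabilizers, and $H^0$ is the identity component of a group $H$. Representations are unitary, and a distinguished central $U(1)$ always acts by scalar multiplication. The subscript $+$ denotes the positive part of a real number. References to [Lu] follow the arXiv version, and no result of that paper is assumed.

\section{$S^1$-Completed $K$-theory}

This section recalls the theory and proves the formal properties that will be used.

\subsection{Twists and completed representation groups}

A \emph{$B\Z$-space} is a $G$-space $X$ with a map $\alpha:X\to G$, equivariant for conjugation, such that $\alpha(x)x=x$. Maps and homotopies are required to preserve $\alpha$. The main example is $\cL M=\{(m,g):gm=m\}$ with $\alpha(m,g)=g$, whose quotient groupoid is $\cL(M/G)$. The groupoid $X/G/B\Z$ has objects $X$ and morphisms $(X\times G\times\R)/\Z$, where the generator acts by $(x,g,r)\mapsto(x,g\alpha(x)^{-1},r+1)$.

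A \emph{twist} $\tau$ is a central extension by $U(1)$ of a groupoid locally equivalent to $G/G/B\Z$. It is pulled back to each $B\Z$-space along $\alpha$. The automorphism group $H_x$ of a point $x$ in the extended groupoid is a compact Lie group with a central $U(1)$ and a surjection onto $S^1$.

\begin{defn}
Let $H$ be such a group. A \emph{splitting} is a homomorphism to $H$ from a finite connected cover of $S^1$ which lifts the covering map. A set $S$ of irreducible representations of $H$ is \emph{bounded} if, for each splitting, the weights of $\bigoplus_{V\in S}V$ are bounded below. The group $\hat R(H)$ consists of the formal $\Z$-linear combinations of irreducibles with bounded support.
\end{defn}

\begin{lem}\label{finite}
If $S$ is bounded, then $\bigoplus_{V\in S}V$ has finite-dimensional weight spaces for every splitting.
\end{lem}

\begin{proof}
Put the splitting in a maximal torus of $H$, and let $v$ be its generator. Let $u_i$ be a rational basis of the kernel of the map from the Lie algebra of this torus to that of $S^1$. The vectors $v\pm u_i$ also generate splittings, so $\mu(v\pm u_i)$ is bounded below on the weights $\mu$ occurring in $S$. Hence only finitely many of these weights have a given value of $\mu(v)$.

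Apply this also to a splitting in the centre of $H^0$. It follows that a given weight lies in only finitely many of the irreducible representations of $H^0$ occurring in $S$. Each of these lies in only finitely many irreducibles of $H$.
\end{proof}

In particular $\hat R$ has restriction maps to closed subgroups of the same kind.

\subsection{The cohomology theory}

Let $\Fred$ be the space of odd skew-adjoint contractions $F$ of a graded Hilbert space such that $F^2+1$ is compact. It is topologized by the compact-open topology on $F$ and the norm topology on $F^2+1$. We use the following facts from [AS] and [FHT1], Appendix A. If both graded parts are infinite-dimensional, then $\Fred$ represents $K$-theory and the subspace $J$ where $F^2=-1$ is contractible. Moreover, if $\gamma_1,\gamma_2$ are the Clifford generators on the irreducible graded $Cl_2$-module, the Bott map
\begin{equation}\label{bott}
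F\longmapsto \sqrt{1-|a|^2}\,F\hat\otimes 1+1\hat\otimes(a_1\gamma_1+a_2\gamma_2),\qquad a\in D^2,
\end{equation}
is a weak equivalence $\Fred\to\Omega^2\Fred$.

Fix a locally universal $\tau$-twisted Hilbert bundle $\cH$ over $G/G/B\Z$ ([FHT1], Lemma 3.12), and pull it back to each $B\Z$-space $X$. Its fiber at $x$ contains each irreducible of $H_x$ infinitely often in each parity. Let $\Sigma$ be the space of pairs consisting of a point $x$ and a splitting of $H_x$. Over $\Sigma$ the bundle $\cH$ is the sum of its weight bundles $\cH(k)$.

\begin{defn}\label{cocycle}
A \emph{cocycle} on $X$ is an invariant, strongly continuous family $F$ of odd skew-adjoint contractions of $\cH$ with two properties. Its restriction $F(k)$ to each $\cH(k)$ is a continuous family in $\Fred$, and $F(k)^2=-1$ for $k\ll0$, uniformly on compact subsets of $\Sigma$.

Let $\cF(X)$ be the simplicial set of cocycles on $X\times\Delta^\bullet$, based at a cocycle of square $-1$. For $j\geq0$, the group $\vK^{-j}(X/G,X'/G)$ is $\pi_j$ of the homotopy fiber of $\cF(X)\to\cF(X')$.
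\end{defn}

\begin{prop}\label{formal}
Consider pairs of $B\Z$-spaces built by attaching $G$-cells.
\begin{enumerate}
\item[i)] On such pairs $\vK^*$ extends to a $2$-periodic cohomology theory with values in $\Z((q))$-modules. It is homotopy invariant, exact, excisive and additive.
\item[ii)] On a cell $G/Z\times D^p$ with automorphism group $H$, the index identifies $\vK^0$ with $\hat R(H)$, compatibly with restriction, and $\vK^1=0$. Relative to the boundary the same groups appear, shifted in degree by $p$.
\end{enumerate}
\end{prop}

\begin{proof}
On a cell, $\alpha$ is a map $s\mapsto\alpha_0\exp Y(s)$ from $D^p$ to the centre of $Z$. The maps $(z,r)\mapsto(z\exp rY(s),r)$ identify the groups $(Z\times\R)/\Z$ at the various points, compatibly with their projections to $S^1$. Since $D^p$ is contractible, the extended groupoid is therefore $D^p\times\pt/H$, and $\cH$ is the constant bundle $\bigoplus_VV\otimes\ell^2$.

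By Lemma \ref{finite}, a cocycle on the cell is exactly a family of maps $F_V:D^p\to\Fred$ which land in $J$ for all $V$ outside a bounded set. Thus, for $B=D^p$ or $\partial D^p$,
$$\cF(G/Z\times B)=\operatorname*{colim}_{S\ \mathrm{bounded}}\ \prod_{V\in S}\Map(B,\Fred)\times\prod_{V\notin S}\Map(B,J).$$
This gives ii). It also shows that restriction to the boundary of a cell is a Kan fibration.

Formula (\ref{bott}) multiplies $F^2+1$ by a scalar, so it takes cocycles to cocycles. By the display it is an equivalence on cells and on their boundaries.

The conditions defining a cocycle are tested on compact sets, so they can be checked one cell at a time. Hence $\cF$ takes cell attachments to pullbacks along fibrations, increasing unions to inverse limits, and disjoint unions to products. Also $\cF(X\times\Delta^1)=\cF(X)^{\Delta^1}$. Periodicity follows by induction over the cells, and so do the axioms.

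Finally, an element of $\Z((q))$ is the character of a graded representation $U$ of $S^1$ with finite multiplicities and weights bounded below. It acts by sending $F$ to the cocycle $F\hat\otimes1$ on $\cH\otimes U\cong\cH$.
\end{proof}

\begin{rem}
Definition \ref{cocycle} is that of [Lu], Section 2.2, with one clarification and one normalization.

The clarification is that the lower bound is uniform in compact families. This is needed. With the bare product topology, Bott classes supported at distinct points of $S^2$ could be placed in all negative weights at once, and $\vec K_{S^1}^{-2}(\pt)$ would not be $\Z((q))$.

The normalization is that [Lu] allows bounded operators and only asks $F(k)$ to be invertible for $k\ll0$. This gives the same groups. For a compact family on a cell, truncate the spectrum, and replace $F_V$ by $F_V|F_V|^{-1}$ outside the bounded set where invertibility fails. The linear homotopy shows that the two models agree on cells, and hence on all cell complexes.
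\end{rem}

\section{Calculations}

Let $T\subset G$ be a maximal torus, with Lie algebra $\ft$ and integer lattice $\Pi$. A twist is \emph{positive} if its class in $H^3_T(T)$ is a positive definite symmetric form on $\Pi$. Fix such a twist, and use this form to measure lengths in $\ft$.

Let $\mathcal A$ be the space of connections on the trivial $G$-bundle over $S^1$. Holonomy is a local equivalence $\mathcal A/(LG\rtimes S^1)\to G(1)/G/B\Z$ ([FHT2], Section 2.1). As in [Lu], the twist is presented by the associated central extension $\cG$ of $LG\rtimes S^1$. This is the standard extension, whose Lie algebra carries a $\cG$-invariant Lorentzian form extending the inner product given by $\tau$ ([PS], Section 4.9; [FHT2], Definition 2.10).

\subsection{Weights and energy}

Let $\T\subset\cG$ be the torus lying over $T\times S^1$, let $N$ be its normalizer, and let $W=N/\T$ be the extended affine Weyl group. Regard $\ft$ as the space of constant connections. A \emph{wall} is a hyperplane in $\ft$ on which some root takes a fixed integer value. We use the following standard structure theory ([PS], Chapter 5).
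\begin{itemize}
\item $W$ acts on $\ft$ properly and cocompactly by affine isometries, and $\ft/W$ is the space of $G$-conjugacy classes in $G(1)$. We have $\cG=\cG^0N$. The normal subgroup $W^0=(N\cap\cG^0)/\T$ is the group generated by the reflections in the walls.
\item The stabilizer $H_x\subset\cG$ of $x\in\ft$ is compact with maximal torus $\T$, and $H_x=H_x^0N_x$. The group $H^0_x$ is generated by $\T$ and the root subgroups of the walls through $x$. Its Weyl group is $W^0_x$, which is generated by the reflections in those walls.
\end{itemize}

Let $P$ be the set of weights of $\T$ which restrict to the identity character of $U(1)$. If $\partial$ generates rotation, a connection $x$ is the element $\partial+x$ of the Lie algebra of $LG\rtimes S^1$. It has a unique null lift $\partial_x$ to the Lie algebra of $\cG$. In a suitable splitting, $\partial_x=\partial_0+x+\frac12|x|^2K$, where $K$ generates $U(1)$. Completing the square, the \emph{energy} of $\mu\in P$ at $x$ is
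\begin{equation}\label{energy}
e_x(\mu):=\mu(\partial_x)=c(\mu)+\tfrac12|x-\xi_\mu|^2 ,
\end{equation}
which defines $c(\mu)\in\R$ and $\xi_\mu\in\ft$.

The lift $\partial_x$ is canonical. So $c$ is $W$-invariant, $\xi$ is $W$-equivariant, and $e_x$ is constant on the weights of an irreducible representation of $H_x$. The map $(c,\xi)$ embeds $P$ as a closed discrete subset of $\R\times\ft$. In particular $\mu$ and $\xi_\mu$ have the same stabilizer, and only finitely many $W$-orbits have $c$ in a given bounded interval. Multiplication by $q$ raises $c$ by $1$.

\begin{defn}
For $s\geq0$ put
$$\epsilon_s(\mu,x)=\min_{|y-x|\leq s}e_y(\mu)=c(\mu)+\tfrac12\big(|x-\xi_\mu|-s\big)_+^2 .$$
A subset of $P\times\ft$ is \emph{tame} if every $\epsilon_s$ is bounded below on it.
\end{defn}

\begin{lem}\label{tame}
A set of irreducibles of $H_x$ is bounded if and only if the pairs $(\mu,x)$, for $\mu$ a weight of one of its members, form a tame set.
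\end{lem}

\begin{proof}
Every splitting is conjugate into $\T$. Its weights are then the numbers $e_y(\mu)$ for some $y\in\ft$, up to a common constant, and every $y\in\Pi$ arises in this way. The function $e_y(\mu)-\frac12|y|^2$ is affine in $y$, and any ball lies in the convex hull of finitely many points of $\Pi$. So lower bounds at the points of $\Pi$ give a uniform lower bound on each ball. The converse is immediate.
\end{proof}

Now let $H$ be either $\cG$ or some $H_x$. Write $W_H$ for $W$ or $W_x$, and $W_H^0$ for $W^0$ or $W^0_x$. Representations of $\cG$ and $\cG^0$ are understood to have positive energy. We need the highest weight theorem for the connected group $H^0$, in the following form.

\begin{quote}
Representations of $H^0$ are sums of irreducibles, and the irreducibles correspond bijectively to the $W_H^0$-orbits in $P$. The irreducible $L_\nu$ attached to $\nu$ has finite-dimensional weight spaces. It contains each weight in $W^0_H\nu$ once, and its other weights satisfy $c>c(\nu)$.
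\end{quote}

For $H_x^0$, the inequality holds because the other weights have the same energy $e_x$ and lie in the convex hull of the orbit, so they are closer to $x$. For $\cG^0$, see [PS], Theorems 9.3.1 and 9.3.5, and [Ka], Proposition 11.4(a), for the simple factors, and [PS], Section 9.5, for the centre.

Write $\hat R(\cG)=\Rpos$ for the free $\Z((q))$-module on the irreducibles of $\cG$, taken up to tensoring with powers of $q$. For a group $B$ with $\T\subset B\subset N_\nu$, let $R_\nu(B)$ be the Grothendieck group of finite-dimensional representations of $B$ on which $\T$ acts by $\nu$. It has finite rank, since $B/\T$ is finite.

\begin{lem}[Weight spaces are coordinates]\label{coordinates}
Let $\nu$ run over representatives of $P/W_H$. For each $\nu$, let $B_\nu/\T$ be a complement to $(W^0_H)_\nu$ in $(W_H)_\nu$. Then taking weight spaces,
$$\hat R(H)\longrightarrow\prod_\nu R_\nu(B_\nu),\qquad V\longmapsto(V_\nu),$$
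is injective. For $H=\cG$ its image consists of the families on whose support $c$ is bounded below. For $H=H_x$ it consists of the families for which the pairs $(\nu,x)$, with $\nu$ in the support, form a tame set.
\end{lem}

\begin{proof}
The stabilizer in $H$ of the isomorphism class of $L_\nu$ is $H^0B_\nu$, and $H^0\cap B_\nu=\T$. Each $b\in B_\nu$ is implemented on $L_\nu$ by a unique intertwiner which is the identity on the $\nu$-weight line. By uniqueness, these define an action of $H^0\rtimes B_\nu$ on $L_\nu$.

If $U$ is a representation of $B_\nu$ of weight $\nu$, the two actions of $\T$ on $L_\nu\otimes U$ agree. So $L_\nu\otimes U$ is a representation of $H^0B_\nu$, with $\nu$-weight space $U$. By Schur's lemma every $L_\nu$-isotypic representation of $H^0B_\nu$ has this form. By Clifford theory the irreducibles of $H$ are therefore
$$V(\nu,U)=\mathrm{Ind}_{H^0B_\nu}^H(L_\nu\otimes U),\qquad U\text{ irreducible}.$$
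On restriction to $H^0$, this is a sum of $\dim U$ copies of $L_{\nu'}$ for each $W^0_H$-orbit $[\nu']$ in $W_H\nu$. So its $\nu$-weight space is $U$, and its weights outside $W_H\nu$ have $c>c(\nu)$.

Its weight spaces are finite-dimensional. This is clear for $H_x$. For $\cG$, the component of $\xi$ along the centre of $\mathfrak g$ is constant on each $L_{\nu'}$, and each value of that component occurs for only finitely many $[\nu']$.

Both sides now consist of formal sums of the same symbols $(\nu,U)$. The map has the form $1+\eta$, where $\eta$ strictly increases $c$.

For $H=\cG$, only finitely many symbols have $c$ in a given bounded interval. So $\hat R(\cG)$ consists of the sums with $c$ bounded below, and $\sum_j(-\eta)^j$ converges on them.

For $H=H_x$, the operator $\eta$ preserves $e_x$. By (\ref{energy}), increasing $c$ at fixed $e_x$ means decreasing $|x-\xi|$. This can be done only finitely many times, and it does not decrease any $\epsilon_s$. Together with Lemma \ref{tame}, this shows that $\hat R(H_x)$ consists of the sums with tame support. Such a sum has finitely many terms of each energy, since $\epsilon_1=e_x-|x-\xi|+\frac12$ when $|x-\xi|\geq1$. Hence $1+\eta$ and $\sum_j(-\eta)^j$ are defined on these sums and preserve them.
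\end{proof}

\subsection{Calculation of $\vK^*(G(1)/G)$ at positive twist}

Cut $\ft$ into compact polytopes by the walls and by the $W$-translates of finitely many further rational hyperplanes. Take the barycentric subdivision. This is a $W$-invariant triangulation with finitely many orbits of simplices. The vertices of each simplex are ordered invariantly, so an element preserving a simplex fixes it pointwise. Choose $m$ larger than the diameter of every simplex. In the expressions $\epsilon_s(\mu,\sigma)$ and $|\sigma-\xi_\mu|$, a simplex $\sigma$ stands for its barycentre.

The group $H_x$ is constant on the interior of a simplex $\sigma$. Call it $H_\sigma$; it is contained in the groups of the faces. So $G(1)$ is a finite $G$-CW complex with one cell for each orbit of simplices. By Proposition \ref{formal}, the spectral sequence of the skeleta has zero odd rows, and each even row is the complex
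$$\cC^p=\{N\text{-equivariant families }V_\sigma\in\hat R(H_\sigma),\ \dim\sigma=p\}.$$
The differential $\delta$ is the alternating sum of the restrictions from the faces.

Let $O$ be a set of representatives of $P/W$. For $\mu\in O$, the group $W^0_\mu$ is a finite reflection group fixing $\xi_\mu$. Choose a closed chamber $Q_\mu\subset\ft$ for it; if $\xi_\mu$ lies on no wall, then $Q_\mu=\ft$. This is a subcomplex and a convex cone with vertex $\xi_\mu$. Let $B_\mu\subset N_\mu$ be its stabilizer. Since $W^0_\mu$ permutes its chambers simply transitively,
\begin{equation}\label{semi}
W_\mu=W^0_\mu\rtimes(B_\mu/\T).
\end{equation}
Put
$$\cC^p_\mu=\{B_\mu\text{-equivariant families }U_\sigma\in R_\mu(B_{\mu,\sigma}),\ \sigma\subset Q_\mu,\ \dim\sigma=p\}.$$
This is the Bredon cochain complex of the finite group $B_\mu/\T$ acting on $Q_\mu$, with coefficients $R_\mu(-)$. Call an element of $\prod_\mu\cC^p_\mu$ \emph{tame} if the set of pairs $(\mu,\sigma)$ at which it is nonzero is tame.

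\begin{lem}\label{split}
Taking weight spaces, $(V_\sigma)\mapsto((V_\sigma)_\mu)$, is an isomorphism of complexes from $\cC^*$ onto the tame elements of $\prod_{\mu\in O}\cC^*_\mu$.
\end{lem}

\begin{proof}
It is a map of complexes because weight spaces commute with restriction and conjugation.

Suppose $wbx=y$, with $x,y\in Q_\mu$, $w\in W^0_\mu$ and $b\in B_\mu$. The chamber $Q_\mu$ meets each $W^0_\mu$-orbit exactly once, so $bx=y$ and $wy=y$. With (\ref{semi}), this gives two facts.
\begin{enumerate}
\item[(a)] Each $W$-orbit in $P\times\ft$ contains a pair $(\mu,x)$ with $\mu\in O$ and $x\in Q_\mu$, unique up to $B_\mu$.
\item[(b)] For such a pair, $B_{\mu,x}/\T$ is a complement to $W^0_{\mu,x}$ in $W_{\mu,x}$.
\end{enumerate}
Fix a simplex $\sigma$. The $W_\sigma$-orbits in $P$ are the $W$-orbits in $P\times W\sigma$. By (a), they are represented by the pairs $(\mu,\sigma')$ with $\mu\in O$ and $\sigma'\subset Q_\mu$ a translate of $\sigma$, taken up to $B_\mu$. Move each $\sigma'$ to $\sigma$ by an element of $N$. By (b), the transported weights and groups are a permissible choice of $(\nu,B_\nu)$ in Lemma \ref{coordinates} for $H_\sigma$. That lemma gives the assertion for the orbit of $\sigma$, and there are only finitely many orbits.
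\end{proof}

A graded positive energy representation $V$ of $\cG$ with finite multiplicities has $c$ bounded below on its weights. By Lemma \ref{tame}, it restricts to an element of each $\hat R(H_\sigma)$. So the bundle $\mathcal A\times V$ with the zero operator, stabilized by $\cH$ with its basepoint, is a cocycle on every cell. This defines the natural $\Z((q))$-linear map of the theorem.

\begin{thm}\label{calc}
The natural map $\Rpos\to\vK^0(G(1)/G)$ is an isomorphism, and $\vK^1(G(1)/G)=0$.
\end{thm}

\begin{proof}
By the spectral sequence, it suffices to show that restriction to the vertices identifies $\hat R(\cG)$ with $H^0(\cC^*)$, and that $H^p(\cC^*)=0$ for $p>0$. Use Lemma \ref{split} to write a cocycle in $\cC^p$ as a tame family $z=(z_\mu)$. The cone $Q_\mu$ contracts equivariantly to its vertex. So the cohomology of $\cC^*_\mu$ is $R_\mu(B_\mu)$, concentrated in degree $0$.

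Suppose $p=0$. Then $z_\mu$ consists of the restrictions of a unique $U_\mu\in R_\mu(B_\mu)$. The group $B_\mu$ fixes pointwise the simplex containing $\xi_\mu$ in its interior. At a vertex $v$ of that simplex, $z_\mu(v)=U_\mu$ and $\epsilon_m(\mu,v)=c(\mu)$. Since $\epsilon_s\geq c$ always holds, $z$ is tame exactly when $c$ is bounded below on the support of $(U_\mu)$. By (\ref{semi}) and Lemma \ref{coordinates} for $\cG$, this holds exactly when the $U_\mu$ are the weight spaces of an element of $\hat R(\cG)$, which is then unique.

Suppose $p>0$. If $z_\mu=0$, put $u_\mu=0$. Otherwise choose $\sigma_\mu$ in the support of $z_\mu$ with $r=|\sigma_\mu-\xi_\mu|$ minimal. Let $Q(t)$ be the intersection of $Q_\mu$ with the open ball of radius $t$ about $\xi_\mu$. Let $Q[t]$ be the union of the simplices contained in $Q(t)$. Then $z_\mu$ vanishes on $Q[r]$, and
$$Q[r-m]\subset Q(r-m)\subset Q[r].$$
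So, in singular Bredon cohomology [I1], restriction factors as
$$H^p(Q_\mu,Q[r])\longrightarrow H^p(Q_\mu,Q(r-m))\longrightarrow H^p(Q_\mu,Q[r-m]).$$
The middle group is zero, because $Q(r-m)$ is either empty or, like $Q_\mu$, equivariantly contractible to $\xi_\mu$. Therefore $z_\mu=\delta u_\mu$ for a cochain $u_\mu$ vanishing on $Q[r-m]$.

Every simplex $\sigma$ in the support of $u_\mu$ has $|\sigma-\xi_\mu|\geq r-2m$, and hence
$$\epsilon_s(\mu,\sigma)\ \geq\ \epsilon_{s+2m}(\mu,\sigma_\mu).$$
Since $z$ is tame, the right side is bounded below independently of $\mu$. So $u=(u_\mu)$ is tame, and $z=\delta u$.
\end{proof}

\section{Equivariant Elliptic Cohomology}

Let $G$ be connected, and let $\tau\in H^4BG$ have positive transgression, also written $\tau$. For a $G$-CW pair $(M,M')$ put
$${}^\tau E^*_G(M,M')=\vK^*\big(\cL(M/G),\cL(M'/G)\big).$$
As usual this extends to all pairs by CW approximation. The underlying nonequivariant theory is $E^*(Y)={}^\tau E_G^*(G\times Y)$.

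\subsection{Ellipticity}

The following conditions are those by which [Lu], Section 4, defines an equivariant elliptic cohomology theory.

\begin{thm}
The functor ${}^\tau E_G^*$ is a weakly even $G$-equivariant cohomology theory, with ${}^\tau E^0_G(\pt)\cong\Rpos$ as $\Z((q))$-modules. Moreover $E^0(\pt)=\Z((q))$, and $\mathrm{Spf}\,E^0(\mathbb{CP}^\infty)$ is isomorphic to the formal group of the Tate curve.
\end{thm}

\begin{proof}
The functor $\cL$ preserves homotopies, disjoint unions and cell attachments. It takes $G/Z\times D^p$ to $(G\times_ZZ)\times D^p$, where $Z$ acts on itself by conjugation. The compact $G$-manifold $G\times_ZZ$ is a finite $G$-CW complex [I2]. So $\cL$ takes $G$-CW pairs to pairs built from $G$-cells, and Proposition \ref{formal} shows that ${}^\tau E_G^*$ is a $2$-periodic cohomology theory. Since $\cL(\pt/G)=G/G$, Theorem \ref{calc} identifies its even coefficients and shows that its odd coefficients vanish.

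For $M=G\times Y$, the extended groupoid is $Y\times\pt/(U(1)\times S^1)$, because central extensions of $S^1$ split. If $Y$ is a finite complex, a cocycle is then a sequence of maps $F(k):Y\to\Fred$ which land in $J$ for $k\ll0$. Thus $E^*(Y)=K^*(Y)((q))$. This is the Kitchloo-Morava theory, and we give it its usual product. Its coefficient ring is $\Z((q))[\beta^{\pm1}]$, and the Bott class $\beta$ acts on ${}^\tau E_G^*$ by the periodicity isomorphism. This is weak evenness.

Passing to the limit over the $\mathbb{CP}^n$ gives $E^0(\mathbb{CP}^\infty)=\Z((q))[[u]]$, with the multiplicative formal group law of $K$-theory. The formal group of the Tate curve over $\Z((q))$ is canonically the multiplicative one ([AHS], Section 2.6).
\end{proof}

\section{Appendix}

\subsection{Example: $SO(3)$}

This example shows why the groups $B_\mu$ are needed. Take the positive generator of $H^4BSO(3)$, which has level $4$ on $SU(2)$. Choose the coordinate on $\ft$ in which the points $\xi_\mu$ are the integers. The walls are the even integers, and $W$ consists of the maps $\xi\mapsto\pm\xi+2n$.

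Up to powers of $q$ there are two orbits of weights. For $\xi_\mu=0$, the cone is a half-line and $B_\mu=\T$, which contributes one generator. For $\xi_\mu=1$, the cone is the whole line and $B_\mu/\T$ has order two, which contributes two generators. So ${}^\tau E^0_{SO(3)}(\pt)$ is free of rank three over $\Z((q))$.

In general a basis is indexed by the pairs $(\mu,U)$ up to powers of $q$. The count by orbits alone in [Lu], Theorem 3.2.6, is correct when $B_\mu=\T$ for all $\mu$, as happens for connected, simply connected $G$.

\section*{References}
\begin{description}
\item[{[AHS]}] M. Ando, M. Hopkins, N. Strickland: Elliptic spectra, the Witten genus and the theorem of the cube. \textit{Invent. Math.} \textbf{146}, 2001.
\item[{[AS]}] M. Atiyah, G. Segal: Twisted $K$-theory. \textit{Ukr. Math. Bull.} \textbf{1}, 2004.
\item[{[BET]}] D. Berwick-Evans, A. Tripathy: A de Rham model for complex analytic equivariant elliptic cohomology. arXiv:1908.02868.
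\item[{[D]}] C. Douglas: On the structure of the fusion ideal. arXiv:0806.1566.
\item[{[DK]}] J. Duistermaat, J. Kolk: \textit{Lie Groups}. Springer, 2000.
\item[{[FHT1]}] D. Freed, M. Hopkins, C. Teleman: Loop groups and twisted $K$-theory I. \textit{J. Topology} \textbf{4}, 2011.
\item[{[FHT2]}] D. Freed, M. Hopkins, C. Teleman: Loop groups and twisted $K$-theory II. \textit{J. Amer. Math. Soc.} \textbf{26}, 2013.
\item[{[FHT3]}] D. Freed, M. Hopkins, C. Teleman: Loop groups and twisted $K$-theory III. \textit{Ann. of Math.} \textbf{174}, 2011.
\item[{[G]}] I. Grojnowski: Delocalised equivariant elliptic cohomology. In \textit{Elliptic Cohomology}, Cambridge University Press, 2007.
\item[{[I1]}] S. Illman: Equivariant singular homology and cohomology I. \textit{Mem. Amer. Math. Soc.} \textbf{156}, 1975.
\item[{[I2]}] S. Illman: The equivariant triangulation theorem for actions of compact Lie groups. \textit{Math. Ann.} \textbf{262}, 1983.
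\item[{[Ka]}] V. Kac: \textit{Infinite Dimensional Lie Algebras}, third edition. Cambridge University Press, 1990.
\item[{[K1]}] N. Kitchloo: Dominant $K$-theory and integrable highest weight representations of Kac-Moody groups. arXiv:0710.0167.
\item[{[K2]}] N. Kitchloo: Quantization of the modular functor and equivariant elliptic cohomology. arXiv:1407.6698.
\item[{[KM]}] N. Kitchloo, J. Morava: Thom prospectra for loopgroup representations. arXiv:math/0404541.
\item[{[Lu]}] K. Luecke: Completed $K$-theory and equivariant elliptic cohomology. arXiv:1904.00085.
\item[{[M]}] E. Meinrenken: On the quantization of conjugacy classes. arXiv:0707.3963.
\item[{[PS]}] A. Pressley, G. Segal: \textit{Loop Groups}. Oxford University Press, 1986.
\item[{[TL]}] V. Toledano Laredo: Positive energy representations of the loop groups of non simply connected Lie groups. arXiv:math/0106196.
\end{description}

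\end{document}
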